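\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Lp}{L^2_{\rm per}}
\newcommand{\Hp}[1]{H^{#1}_{\rm per}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{thm}{Theorem}

\title{On the Modulation Equations for Periodic GKdV Waves:\\
A Short Proof via Rescaled Bloch Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson, Zumbrun and Bronski showed that the Bloch operators of a periodic
traveling wave of the generalized Korteweg-de Vries equation, projected onto
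their critical eigenspace, reproduce to leading order the dispersion relation
of the Whitham system. Their proof and its later refinements expand a
$3\times3$ matrix to second order about a Jordan block. We give a shorter proof
in which the translation mode is rescaled before any projection is taken. Zero
is then a semisimple eigenvalue, its eigenspace is the tangent space to the
family of waves, and the Whitham matrix is read off from an exact form of the
conservation laws. No Jordan chain, adjoint basis or correction to an
eigenfunction is computed. The only non-degeneracy condition is that the
Whitham system be of evolutionary type.
\end{abstract}

\section{Introduction}

This paper concerns the periodic traveling waves of the generalized
Korteweg-de Vries (gKdV) equation
\begin{equation}\label{eq:gkdv}
u_t=u_{xxx}+f(u)_x,\qquad x,t\in\RM,
\end{equation}
with $f\in C^2(\RM)$. The KdV and modified KdV equations are the best known
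examples, but integrability of the PDE will play no role. Up to translation,
the periodic waves of \eqref{eq:gkdv} depend on three parameters. Whitham's
formal theory \cite{W} predicts that slow variations of these parameters obey
three first order conservation laws. Their characteristic speeds should
therefore govern the spectrum of the linearized equation near the origin.

The first proof of this prediction for \eqref{eq:gkdv} used the Evans function.
Bronski and Johnson \cite{BrJ} found its leading term at the origin, and Johnson
and Zumbrun \cite{JZ1} identified that term with the Whitham dispersion
relation. Evans function arguments of this type go back to Serre \cite{Se} for
viscous conservation laws; see \cite{AR} for a recent one. Johnson, Zumbrun and
Bronski \cite{JZB} then obtained the corresponding theorem for the Bloch
operators themselves, by evaluating a projected matrix in terms of Jacobians of
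the period, mass and momentum. Theirs is the theorem we prove here.

The simplest earlier proof of it that we know is that of Benzoni-Gavage, Noble
and Rodrigues \cite[Theorem 1]{BNR}, who treat a large class of Hamiltonian
equations. Their method is related to that of \cite{NR} and has since been
adapted to several other models \cite{JP,CMP,JO}. It avoids the Jacobians by
using the wave number and the averaged densities as parameters. One constructs
dual bases of the generalized kernels of the linearized operator and its
adjoint, continues them in the Floquet exponent, and expands the projected
matrix to second order. One must also determine the first order correction to
the translation mode and adjust the bases accordingly. Finally one rescales the
matrix and compares its entries with those of the Whitham system. The second
order terms are needed because the unperturbed matrix has, in general, a Jordan
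block.

Our approach is to remove this block at the outset, by applying the rescaling to
the Bloch operator itself. The rescaled operator is still a polynomial in the
Floquet exponent, and it has two useful properties. First, its kernel at zero
exponent is the tangent space to the family of waves. Second, it satisfies the
conservation laws for mass, momentum and waves exactly, with the Floquet
exponent as an explicit factor. That factor is the only order of smallness we
need, so everything else can be evaluated at zero exponent. The dual bases, the
correction term and the second order expansion all drop out. The comparison
with Whitham's system reduces to differentiating an average with respect to a
parameter.

Several ingredients are borrowed. The rescaling replaces a phase shift by its
derivative, as is customary in modulation theory \cite{W,DSSS}, and it is
applied to the projected matrix in \cite{JZ2,JZB,BNR}. The relation between the
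Floquet derivative of the operator and a dilation of the profile appears in
\cite{JZB,BNR}. Using conservation laws in place of adjoint computations is in
the spirit of \cite{Se}. What is new, to our knowledge, is the rescaling of the
full operator and the resulting argument. We use no result from these papers,
only elementary ODE theory and the analyticity of spectral projections.

Section 2 introduces the waves, the Whitham system and the Bloch operators, and
recalls the theorem of \cite{JZB}. Section 3 contains the proof, and Section 4
some closing comments.

\section{Preliminaries}

The profile of a traveling wave $u(x+ct)$ of \eqref{eq:gkdv} satisfies
\begin{equation}\label{eq:profile}
u_{xx}+f(u)-cu=a,\qquad \tfrac12u_x^2=E+au+\tfrac c2u^2-F(u),
\end{equation}
where $F'=f$, $F(0)=0$, and $a,E$ are constants. Let $\mathcal D$ be the set of
$p=(a,E,c)$ for which the right side of the second equation is positive between
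two simple zeros $u_-<u_+$. Fix $p_0=(a_0,E_0,c_0)\in\mathcal D$ and such a pair
of zeros. For $p$ near $p_0$, the solution $u(x;p)$ with $u(0;p)=u_-(p)$ is
nonconstant, even in $x$, and periodic, with period $T(p)$. By the implicit
function theorem and smooth dependence for ODEs, $T$ is $C^1$ in $p$, and
$u,u_x,u_{xx},u_{xxx}$ are $C^1$ in $(x,p)$. We write $\av{h}$ for the mean of a
periodic function $h$, and set
\[
\omega=1/T,\qquad M=T\av{u},\qquad P=T\av{u^2}.
\]

In the frame $x+c_0t$, equation \eqref{eq:gkdv} and its momentum law read
$u_t+g_1[u]_x=0$ and $(u^2)_t+g_2[u]_x=0$, where
\[
g_1[u]=c_0u-u_{xx}-f(u),\qquad
g_2[u]=c_0u^2+u_x^2-2uu_{xx}-2uf(u)+2F(u).
\]
On the wave with parameters $p$, the equations \eqref{eq:profile} give
\begin{equation}\label{eq:onwave}
g_1=(c_0-c)u-a,\qquad g_2=(c_0-c)u^2+2E.
\end{equation}
The Whitham system of \cite{JZ1,JZB} consists of the averages of these two laws
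together with the conservation of waves:
\begin{equation}\label{eq:whitham}
\partial_t\rho(p)+\partial_xJ(p)=0,\qquad
\rho=(M\omega,P\omega,\omega),\qquad
J=\big(\av{g_1},\av{g_2},(c_0-c)\omega\big).
\end{equation}
Let $D\rho$ and $DJ$ be the Jacobian matrices of $\rho$ and $J$ at $p_0$. The
system is of \emph{evolutionary type} if $D\rho$ is invertible. With braces
denoting Jacobian determinants, this means $\{T,M,P\}_{a,E,c}\neq0$. Solutions
of the linearized system proportional to $e^{-\mu t+i\kappa x/T}$ are described
by the zeros of
\begin{equation}\label{eq:Delta}
\hat\Delta(\mu,\kappa)=\det\Big(\mu\,D\rho-\frac{i\kappa}{T}\,DJ\Big).
\end{equation}
In \cite{JZB} the derivatives are taken in a chart on the manifold of waves
modulo translation, whose Jacobian with respect to $(a,E,c)$ is assumed
invertible. This only multiplies $\hat\Delta$ by a nonzero constant.

From now on $u$, $T$ and $\omega$ refer to $p_0$ unless $p$ is displayed or
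varied. The linearizations of $g_1$ and $g_2$ about $u$ are
\[
G_1v=-v_{xx}-f'(u)v+c_0v,\qquad G_2v=2uG_1v+2(u_xv_x-u_{xx}v),
\]
and the linearized equation is $v_t+Lv=0$ with $L=\partial_xG_1$. Since
$u_{xxx}=(c_0-f'(u))u_x$, we have
\begin{equation}\label{eq:identities}
L=\partial_xG_1,\qquad 2uL=\partial_xG_2,\qquad G_1u_x=G_2u_x=Lu_x=0.
\end{equation}

For a differential operator $G$ with $T$-periodic coefficients and
$\eps\in\CM$, put $G_\eps=e^{-\eps x}Ge^{\eps x}$. This replaces $\partial_x$ by
$\partial_x+\eps$, so $G_\eps$ is a polynomial in $\eps$. The \emph{Bloch
operators} are the $L_\eps$ with $\eps=i\kappa/T$, $\kappa\in\RM$. They act on
the complex space $\Lp$ of $T$-periodic functions, with domain $\Hp3$.

We shall use the following standard facts \cite[III.6, VII.1--2]{K}. Let
$B_\eps$ be a polynomial in $\eps$ with coefficients bounded from $\Hp3$ to
$\Lp$, and suppose that $\lambda-B_0:\Hp3\to\Lp$ is invertible for some
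$\lambda$. Then $B_0$ has compact resolvent, so for small $r>0$ it has no
spectrum in $0<|z|\le r$. For small $\eps$ the projection
\begin{equation}\label{eq:riesz}
\frac1{2\pi i}\oint_{|z|=r}(z-B_\eps)^{-1}\,dz:\ \Lp\to\Hp3
\end{equation}
is analytic in $\eps$ and has constant finite rank. Its range, the \emph{total
eigenspace}, is the sum of the generalized eigenspaces of $B_\eps$ for the
eigenvalues in $|z|<r$. The range of its adjoint is the \emph{left total
eigenspace}. Lemma \ref{lem:limit} below shows that all this applies to
$L_\eps$.

Let $v_j(\eps)$ and $\tilde v_j(\eps)$ be bases of the total and left total
eigenspaces of $L_\eps$ that are $C^1$ functions of $\kappa$ near $0$, with
values in $\Lp$. For instance, they may be the analytic bases of \cite{JZB}. Set
\[
\bM_\eps=\big[(\tilde v_i,L_\eps v_j)_{\Lp}\big],\qquad
\bI_\eps=\big[(\tilde v_i,v_j)_{\Lp}\big],
\]
the inner product being linear in its second argument. The ranges of a
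projection and of its adjoint are in duality. Hence $\bI_\eps$ is invertible,
and $\bI_\eps^{-1}\bM_\eps$ is the matrix of $L_\eps$ in the basis $v_j(\eps)$.
With $\Sigma_\eps=\operatorname{diag}(\eps,1,\eps)$, the main result of
\cite{JZB} (Theorem 2 of the arXiv version) is as follows.

\begin{thm}[\cite{JZB}]\label{thm:JZB}
Suppose that \eqref{eq:whitham} is of evolutionary type at $p_0$, that $T_E$ and
$\{T,M\}_{a,E}$ do not vanish there, and that the three eigenvalues of $L_\eps$
near $0$ are distinct to leading order. Then, for suitable analytic bases and
some $C\neq0$,
\[
\det\big(\Sigma_\eps^{-1}(\bM_\eps-\mu\bI_\eps)\Sigma_\eps\big)
=C\hat\Delta(\mu,\kappa)+\cO(|\mu|^4+|\kappa|^4).
\]
\end{thm}

Conjugation by $\Sigma_\eps$ does not change a determinant, so the left side is
$\det(\bM_\eps-\mu\bI_\eps)$. We shall prove this expansion for every choice of
bases, assuming only that $D\rho$ is invertible. The other conditions are
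absent from \cite{BNR} as well.

\section{Rescaled Bloch Operators and Modulational Stability}

We begin by separating off the translation mode. Write each $v\in\Lp$ as
\[
v=w+ku_x,\qquad k=k(v):=\av{u_xv}/\av{u_x^2},\qquad w=Qv:=v-k(v)u_x,
\]
and define, for $\eps\neq0$,
\[
\cS_\eps v=w+\eps^{-1}ku_x,\qquad
A_\eps=\cS_\eps^{-1}L_\eps\cS_\eps,\qquad Yv=w+kxu_x.
\]
The map $\cS_\eps$ is an automorphism of both $\Lp$ and $\Hp3$, with inverse
$\cS_\eps^{-1}v=w+\eps ku_x$. The Bloch wave $e^{\eps x}\cS_\eps v$ contains the
phase shift $\psi=\eps^{-1}ke^{\eps x}$. Thus $k$ is the amplitude of $\psi_x$,
the relative change in wave number. Although $\cS_\eps$ is singular at $\eps=0$,
the operator $A_\eps$ is not.

\begin{lemma}\label{lem:limit}
If $G$ is one of $G_1,G_2,L$, then $G_\eps\cS_\eps$ is a polynomial in $\eps$,
with coefficients bounded from $\Hp3$ to $\Lp$ and constant term $GY$. Likewise
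$A_\eps$ is such a polynomial, with $A_0=QLY$. For large $\lambda>0$, both
$\lambda-L_0$ and $\lambda-A_0$ are invertible from $\Hp3$ to $\Lp$.
\end{lemma}

\begin{proof}
Since $Gu_x=0$, the polynomial $G_\eps u_x=e^{-\eps x}G(e^{\eps x}u_x)$ has no
constant term, and its linear coefficient is $G(xu_x)$. Hence
\[
G_\eps\cS_\eps v=G_\eps w+k\,\eps^{-1}G_\eps u_x
\]
is a polynomial with constant term $G(w+kxu_x)$. Also $\cS_\eps^{-1}$ is affine
in $\eps$ with constant term $Q$, which gives the claim for $A_\eps$.

The operators $L_0+\partial_x^3$ and $A_0+\partial_x^3$ are bounded from $\Hp2$
to $\Lp$; for the second, note that
$k(v_{xxx})=-\av{u_{xx}v_{xx}}/\av{u_x^2}$. By Fourier series,
$\|(\lambda+\partial_x^3)^{-1}\|_{\Lp\to\Hp2}\to0$ as $\lambda\to+\infty$.
Invertibility follows from a Neumann series.
\end{proof}

Next we record the three conservation laws. For $v\in\Hp3$ define the densities
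and fluxes
\[
\ell v=\big(\av{v},\ 2\av{uv},\ \omega k(v)\big),\qquad
\varphi_\eps v=\big(\av{G_{1,\eps}\cS_\eps v},\ \av{G_{2,\eps}\cS_\eps v},\
\omega k(L_\eps\cS_\eps v)\big).
\]
By Lemma \ref{lem:limit}, $\varphi_\eps$ is a polynomial in $\eps$ with
coefficients bounded from $\Hp3$ to $\CM^3$.

\begin{lemma}\label{lem:balance}
For all $\eps\in\CM$ we have $\ell A_\eps=\eps\varphi_\eps$.
\end{lemma}

\begin{proof}
By continuity we may take $\eps\neq0$. Let $z=\cS_\eps v$. The first two
components of $\ell$ vanish on $u_x$, so they are unchanged by $\cS_\eps^{-1}$,
while the third is multiplied by $\eps$. Therefore
\[
\ell A_\eps v=\big(\av{L_\eps z},\ \av{2uL_\eps z},\ \eps\omega k(L_\eps z)\big).
\]
By \eqref{eq:identities}, $L_\eps z=(\partial_x+\eps)G_{1,\eps}z$ and
$2uL_\eps z=(\partial_x+\eps)G_{2,\eps}z$. Taking means finishes the proof.
\end{proof}

It remains to find the kernel of $A_0$. For $q\in\CM^3$ let
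$\delta=q\cdot\nabla_p$, evaluated at $p_0$ with $x$ fixed. Suppose that
$h(x;p)$ is $C^1$ and $T(p)$-periodic in $x$. Then $h(xT(p)/T(p_0);p)$ has the
same mean as $h(\cdot\,;p)$ and has the fixed period $T(p_0)$. Differentiating
it in $p$, we find that
\begin{equation}\label{eq:mean}
\delta h-\frac{\delta\omega}{\omega}\,xh_x\quad
\text{is $T$-periodic, with mean }\delta\av{h}.
\end{equation}
We can therefore define a linear map $\Phi:\CM^3\to\Hp3$ by
\[
\Phi q=w+ku_x,\qquad k=\frac{\delta\omega}{\omega},\qquad w=\delta u-kxu_x.
\]
Here $w$ is even and $u_x$ is odd, so $k(w)=0$. The notation thus agrees with
the splitting above, and $Y\Phi q=\delta u$.

\begin{lemma}\label{lem:kernel}
We have $\ell\Phi=D\rho$, $\varphi_0\Phi=DJ$ and $A_0\Phi=0$. If $D\rho$ is
invertible, then $\Phi$ is an isomorphism onto the generalized kernel of $A_0$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:mean} to $h=u$ and $h=u^2$ gives
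$\ell\Phi q=(\delta\av{u},\delta\av{u^2},\delta\omega)=\delta\rho$. Next apply
it to $h=g_j[u(\cdot\,;p)]$. Here $\delta h=G_j\delta u$, and $h_x=0$ at $p_0$ by
\eqref{eq:onwave}, so $\av{G_j\delta u}=\delta\av{g_j}$. Differentiating the
first equation of \eqref{eq:onwave} in $p$ and then in $x$ gives
$L\delta u=-(\delta c)u_x$. Since $Y\Phi q=\delta u$, Lemma \ref{lem:limit} yields
\[
\varphi_0\Phi q=\big(\delta\av{g_1},\delta\av{g_2},-\omega\,\delta c\big)=\delta J,
\qquad A_0\Phi q=-(\delta c)\,Qu_x=0.
\]

Suppose now that $D\rho$ is invertible, so that $\Phi$ is injective. As $L$ is
an ordinary differential operator of order three, the functions $y$ on $\RM$
with $Ly\in\CM u_x$ form a four-dimensional space. This space contains $u_x$,
and it contains $Y(\ker A_0)$ because $A_0=QLY$. If $Yv=w+kxu_x$ is a multiple
of $u_x$, then periodicity forces $k=0$, and $k(w)=0$ then forces $w=0$. Hence
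$\dim\ker A_0\le3$, and so $\ker A_0=\ran\Phi$. Finally, if $A_0v=\Phi q$, then
$D\rho\,q=\ell A_0v=0$ by Lemma \ref{lem:balance}, so $q=0$. Thus
$\ker A_0^2=\ker A_0$.
\end{proof}

The theorem now follows by applying $\ell$ to the total eigenspace of $A_\eps$.

\begin{thm}\label{thm:main}
Let $f\in C^2(\RM)$ and $p_0\in\mathcal D$, and suppose that $D\rho$ is
invertible. Then $0$ is an eigenvalue of $L_0$ of algebraic multiplicity three.
There is a $3\times3$ matrix $W_\eps$, analytic near $\eps=0$, such that
\[
W_0=(D\rho)^{-1}DJ
\]
and, for small $\eps\neq0$, the restriction of $L_\eps$ to its total eigenspace
is similar to $\eps W_\eps$. For every choice of the bases $v_j,\tilde v_j$, and
with $\eps=i\kappa/T$,
\begin{equation}\label{eq:main}
\det(\bM_\eps-\mu\bI_\eps)=C\hat\Delta(\mu,\kappa)+\cO(|\mu|^4+|\kappa|^4),
\qquad C=-\frac{\det\bI_0}{\det D\rho}\neq0.
\end{equation}
\end{thm}

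\begin{proof}
Choose $r$ in \eqref{eq:riesz} small enough for both $L_0$ and $A_0$, and let
$\Pi_\eps$ be the projection \eqref{eq:riesz} for $A_\eps$. By Lemma
\ref{lem:kernel}, $\Pi_\eps$ has rank three. For small $\eps$, the map
$\Phi_\eps=\Pi_\eps\Phi$ is an isomorphism from $\CM^3$ onto $\ran\Pi_\eps$,
with $\Phi_0=\Phi$. Hence $A_\eps\Phi_\eps=\Phi_\eps N_\eps$ for some matrix
$N_\eps$. Applying $\ell$ and using Lemma \ref{lem:balance}, we obtain
\[
(\ell\Phi_\eps)N_\eps=\eps\,\varphi_\eps\Phi_\eps .
\]
Since $\ell\Phi_0=D\rho$ and $\varphi_0\Phi_0=DJ$, this says that
$N_\eps=\eps W_\eps$, where
$W_\eps=(\ell\Phi_\eps)^{-1}\varphi_\eps\Phi_\eps$ is analytic and
$W_0=(D\rho)^{-1}DJ$.

For $\eps\neq0$, the map $\cS_\eps$ conjugates $A_\eps$ to $L_\eps$, which
proves the similarity. In particular the total eigenspace of $L_\eps$ has
dimension three for small $\eps\neq0$, and therefore also for $\eps=0$. It
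follows that
\[
\det(\bM_\eps-\mu\bI_\eps)=\det\bI_\eps\,\det(\eps W_\eps-\mu).
\]
This holds at $\eps=0$ too, since $\bI_0^{-1}\bM_0$ is nilpotent. Replacing
$\bI_\eps$ and $W_\eps$ by $\bI_0$ and $W_0$ changes the right side by
$\cO\big(|\eps|(|\mu|+|\eps|)^3\big)=\cO(|\mu|^4+|\kappa|^4)$. Finally,
$\det(\eps W_0-\mu)=-\hat\Delta(\mu,\kappa)/\det D\rho$ by \eqref{eq:Delta}.
\end{proof}

Theorem \ref{thm:main} contains Theorem \ref{thm:JZB}. It also shows that the
eigenvalues of $L_\eps$ near $0$ are $\mu_j=\frac{i\kappa}{T}(s_j+o(1))$, where
the $s_j$ are the characteristic speeds of \eqref{eq:whitham}. A nonreal speed
thus produces spectrum off the imaginary axis.

It is further deduced in \cite{JZB} that, when the speeds are distinct, the
rescaled matrix is similar to the Whitham matrix in the limit $\eps\to0$. We
recover this statement without the restriction on the speeds.

\begin{corollary}\label{cor:similar}
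In the setting of Theorem \ref{thm:main}, suppose that the middle basis vector
satisfies $v_2(0)=\gamma u_x$, as in \cite{JZB}. Then
$\eps^{-1}\Sigma_\eps^{-1}\bI_\eps^{-1}\bM_\eps\Sigma_\eps$ converges, as
$\eps\to0$, to a matrix similar to $W_0$.
\end{corollary}

\begin{proof}
This matrix represents $\eps^{-1}A_\eps$ on $\ran\Pi_\eps$ in the basis
$(\cS_\eps^{-1}v_1,\,\eps^{-1}\cS_\eps^{-1}v_2,\,\cS_\eps^{-1}v_3)$. The basis
converges to $(Qv_1(0),\,\gamma u_x+Q\partial_\eps v_2(0),\,Qv_3(0))$. These
three vectors are independent, because $\gamma\neq0$ and $v_1(0),v_3(0)$ are
independent modulo $u_x$. Hence the matrix of the change of basis to
$\Phi_\eps$ has an invertible limit, and in the basis $\Phi_\eps$ the operator
$\eps^{-1}A_\eps$ has matrix $W_\eps$.
\end{proof}

\begin{remark}
The Airy equation, $f=0$, gives a check on the signs. Its waves are
$u=m-b\cos\nu x$ with $c=-\nu^2$, and
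\[
\rho=\Big(m,\ m^2+\frac{b^2}{2},\ \frac{\nu}{2\pi}\Big),\qquad
J=\Big(c_0m,\ c_0m^2+(c_0+3\nu^2)\frac{b^2}{2},\ (c_0+\nu^2)\frac{\nu}{2\pi}\Big).
\]
The speeds at $\nu=\nu_0$ are $-\nu_0^2,\,2\nu_0^2,\,2\nu_0^2$. They are the
derivatives at $\eps=0$ of the eigenvalues
$-(in\nu_0+\eps)^3-\nu_0^2(in\nu_0+\eps)$ of $L_\eps$ with $n=0,\pm1$. In this
example $D\rho$ is invertible, while the other three hypotheses of Theorem
\ref{thm:JZB} all fail.
\end{remark}

\section{Conclusions}

We have shown that the low-frequency Bloch spectrum of a periodic gKdV wave is
an ordinary first order perturbation of a semisimple eigenvalue, once the wave
number replaces the phase as an unknown. The kernel of the rescaled operator
comes from varying the wave, and the functionals annihilating its range come
from the conservation laws. The pairing between the two is $D\rho$. Thus the
single condition that makes the Whitham system evolutionary also makes the
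eigenvalue semisimple.

Little of the argument depends on the form of \eqref{eq:gkdv}. Lemma
\ref{lem:balance} uses only the local conservation laws, and the identities of
Lemma \ref{lem:kernel} use only \eqref{eq:mean} and the existence of a family of
waves. The theory of ODEs enters the spectral argument once, to bound
$\dim\ker A_0$. It seems reasonable to try the same rescaling on the multiply
periodic waves that motivated \cite{JZB}, with that bound imposed as a
transversality hypothesis, but we have not carried this out.

\end{document}
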